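\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\bx}{\mathbf x}
\newcommand{\be}{\mathbf e}
\newcommand{\vmax}{v_{\rm max}}
\newcommand{\vmin}{v_{\rm min}}

\title{Front velocities of the multidimensional East model\\ by bisection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
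We give a short, self-contained proof of the theorem of Couzini\'e and Martinelli on the front velocities of the East process in $\Z^d_+$ as the vacancy density $q$ tends to zero. Both bounds are obtained by repeatedly halving a distance. A three-set Poincar\'e inequality replaces the renormalisation scheme and treats all directions at once. A brief induction on reversible paths replaces the algorithmic bottleneck. The proof also sharpens the theorem: for $d=2$ the velocity has the one dimensional exponent as soon as the ratio between the coordinates of the direction reaches $1/q$.
\end{abstract}

\section{Introduction}

The East process is one of the basic kinetically constrained models of glassy dynamics (see \cite{JE,AD} for $d=1$, \cite{CFM2,CFM3,M1} for $d\ge2$, and the monograph \cite{HT}). Each site of the lattice is either occupied or vacant. A site can be refreshed only while one of its $d$ lower neighbours is vacant, and a refreshed site is vacant with probability $q$. Small $q$ corresponds to low temperature. In that regime a vacancy can move far only with the help of many other vacancies, and the dynamics is extremely slow.

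Couzini\'e and Martinelli \cite{CM} asked how fast vacancies spread from the origin into an occupied orthant. They found the leading behaviour of the velocity in every fixed direction as $q\to0$, and showed that it is much smaller near the axes than in the bulk. Here we prove their main theorem directly, using no earlier estimate on the East process. The statement, and a comparison with earlier work, are in Section \ref{sec:result}.

\subsection{Notation}
\begin{itemize}
\item The dimension $d\ge2$ is fixed, $p=1-q$ and $\theta=\log_2(1/q)$. We always take $q$ smaller than a constant depending only on $d$. Constants in $O(\cdot)$ depend only on $d$.
\item The canonical basis is $\be_1,\dots,\be_d$. We write $x\prec y$ if $x_i\le y_i$ for all $i$, and $[x,y]=\{z\in\Z^d:x\prec z\prec y\}$. Integer parts of vectors are taken coordinatewise, and $a^+=\max(a,0)$.
\item For $x\in\R^d_+\setminus\{0\}$ we set $b(x)=\log_2(\max_ix_i/\min_ix_i)\in[0,\infty]$.
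\item In a configuration $\omega\in\{0,1\}^{\Z^d_+}$, the site $x$ is \emph{vacant} if $\omega_x=0$ and \emph{occupied} if $\omega_x=1$. A set is \emph{vacant} if all its sites are vacant, and \emph{full} if none is. Under the product measure $\mu$ each site is vacant with probability $q$.
\end{itemize}

\subsection{The East process in the orthant}

Let $c_x(\omega)=1$ if $x=0$ or if some $x-\be_i\in\Z^d_+$ is vacant, and let $c_x(\omega)=0$ otherwise. In the first case we call $x$ \emph{unconstrained}. Attach to each site an independent Poisson clock of rate one, and to each ring an independent coin, equal to $0$ with probability $q$ and to $1$ otherwise. A ring at $x$ is \emph{legal} if $x$ is unconstrained at that moment, and then $\omega_x$ is replaced by the coin. This defines the East process $\omega(t)$. We write $\bbP_\omega,\bbE_\omega$ for its law and expectation when $\omega(0)=\omega$.

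The trajectory of a site $x$ depends only on the clocks and coins in $[0,x]$. This has the following consequence.
\begin{itemize}
\item[(F)] Condition on all the clocks and on the coins of the sites with $\|y\|_1<k$. This determines the trajectories of those sites, and hence the legal rings on the level $\{\|y\|_1=k\}$. The spins of that level at time $t$ are then independent. Each has its initial value if it has had no legal ring, and is a fresh coin otherwise.
\end{itemize}
We use (F) twice: vacancies are hard to create, and they are hard to remove. Let
\[
V_\ell(x)=\{y\in[0,x]:\|x-y\|_1\le\ell\}.
\]

\begin{lemma}\label{lem:F}
Let $t\ge0$ and $\ell\ge1$.
\begin{enumerate}[(a)]
\item If the finite set $Z\ne\emptyset$ is full in $\omega$, then $\bbP_\omega(Z\text{ is vacant at some time }s\le t)\le t|Z|q^{|Z|}$.
\item If $c_x(\omega)=1$, then $\bbP_\omega(\text{no site of }V_\ell(x)\text{ is unconstrained at time }t)\le p^\ell$.
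\end{enumerate}
\end{lemma}

\begin{proof}
(a) Condition on the clocks. Applying (F) level by level from the top, we see that $Z$ is vacant at any given time with probability at most $q^{|Z|}$. The set $Z$ can become vacant only at a ring of one of its sites, and the mean number of these rings up to time $t$ is $t|Z|$.

(b) The origin is always unconstrained, so we may assume $\|x\|_1>\ell$. Let $H_j=\{y\in[0,x]:\|x-y\|_1=j\}$. For $1\le j\le\ell+1$ let $E_j$ be the event that $H_j$ contains a vacancy at some time in $[0,t]$ and that $H_i$ is full at time $t$ for all $j\le i\le\ell$. Since $H_1$ contains a vacancy at time $0$, the event in (b) implies $E_1$.

Let $j\le\ell$. On $E_j$ some site of $H_j$ has had a legal ring, which required a vacancy in $H_{j+1}$. So $E_{j+1}$ occurs as well. Under the conditioning in (F) at the level of $H_j$, both $E_{j+1}$ and the legal rings in $H_j$ are determined, and a site that has had a legal ring is occupied at time $t$ with probability $p$. Hence $\bbP_\omega(E_j)\le p\,\bbP_\omega(E_{j+1})$, and $\bbP_\omega(E_1)\le p^\ell$.
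\end{proof}

\subsection{Structure of the paper}
\begin{itemize}
\item Section \ref{sec:result} states the theorem of \cite{CM} and a quantitative version of it.
\item Section \ref{sec:tools} presents the two tools, an eigenvalue bound and a bottleneck.
\item Section \ref{sec:proofs} deduces the theorems from them.
\item Section \ref{sec:bisection} proves the eigenvalue bound.
\end{itemize}

\section{Front velocities and main result}\label{sec:result}

For $x\in\R^d_+$ let $\tau_x$ be the first time at which $\lfloor x\rfloor$ is vacant. For a set $A$ let $\tau_A=\inf_{x\in A}\tau_x$. Let $\omega^*$ be the configuration without vacancies. Following \cite{CM}, for a unit vector $\bx\in\R^d_+$ define
\[
\frac1{\vmax(\bx)}=\liminf_{n\to\infty}\frac{\bbE_{\omega^*}(\tau_{n\bx})}n,\quad
\frac1{\vmin(\bx)}=\limsup_{n\to\infty}\frac{\bbE_{\omega^*}(\tau_{n\bx})}n,\quad
\frac1{\hat v(\bx)}=\limsup_{n\to\infty}\sup_\omega\frac{\bbE_{\omega}(\tau_{n\bx})}n .
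\]
Then $\hat v\le\vmin\le\vmax$. In \cite{CM} the last $\limsup$ is written as a limit, which makes no difference below.

\begin{maintheorem}\label{thm:1}
Let $v$ be any one of $\vmax,\vmin,\hat v$, and let $\bx=\bx(q)\in\R^d_+$ be a unit vector.
\begin{enumerate}[(A)]
\item If $\bx$ does not depend on $q$ and $\min_i\bx_i>0$, then
\[
\lim_{q\to0}-\frac2{\theta^2}\log_2v(\bx)=\frac1d .
\]
\item If $\max_{i,j}\bx_i/\bx_j\le\kappa2^{\beta\theta}$ for some fixed $0<\beta<1$ and $\kappa\ge1$, then
\[
\limsup_{q\to0}-\frac2{\theta^2}\log_2v(\bx)\le1-\Big(1-\frac1d\Big)(1-\beta)^2<1 .
\]
\item Let $d=2$. If $\max_{i,j}\bx_i/\bx_j\ge2^{\theta}$ for all small $q$, and in particular if $\max_{i,j}\bx_i/\bx_j\ge2^{\alpha\theta^2}$ for some fixed $\alpha>0$, then
\[
\lim_{q\to0}-\frac2{\theta^2}\log_2v(\bx)=1 .
\]
\end{enumerate}
\end{maintheorem}

\begin{remark}
This contains all of \cite[Theorem 1]{CM}. Part (C) is stronger than the original, which assumes a ratio of at least $2^{\alpha\theta^2}$ and gives the lower bound $((1+4\alpha)\wedge2)/2$ for the $\liminf$, with limit $1$ when $\alpha>1/4$. Parts (B) and (C) together show that for $d=2$ the one dimensional exponent sets in exactly at $\beta=1$. We do not prove that the bound in (B) is sharp. Nor do we revisit the applications to local equilibrium and cutoff given in \cite{CM}.
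\end{remark}

All three parts follow from two estimates that are uniform in the direction. For $b\in[0,\infty]$ let
\begin{equation}\label{eq:Psi}
\Psi(b)=\frac{\theta^2}2-\frac{d-1}{2d}\big((\theta-b)^+\big)^2 .
\end{equation}
This function is nondecreasing and $\theta$-Lipschitz. It equals $\theta^2/(2d)$ at $b=0$ and $\theta^2/2$ for $b\ge\theta$.

\begin{maintheorem}\label{thm:2}
For all small $q$ and every unit vector $\bx\in\R^d_+$ the following hold.
\begin{enumerate}[(i)]
\item $-\log_2\hat v(\bx)\le\Psi(b(\bx))+O(\theta\log\theta)$.
\item Let $1\le r\le d$. If at most $r$ coordinates of $\bx$ exceed $q^{1/r}$, then
\[
-\log_2\vmax(\bx)\ge\frac{\theta^2}{2r}-O(\theta).
\]
\end{enumerate}
\end{maintheorem}

\begin{remark}
We keep the overall plan of \cite{CM}. A Dirichlet eigenvalue bounds infection times from above, and a bottleneck, iterated through Laplace transforms, bounds them from below. The difference lies in how these steps are carried out.

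In \cite{CM} the eigenvalue is bounded by adapting the renormalisation scheme of Chleboun, Faggionato and Martinelli \cite{CFM2}. That argument starts from the sharp one dimensional spectral gap, introduces three auxiliary chains and iterates a map on exponents. Part (B) needs a further coarse graining and an induction on $d$. The single recursion of Section \ref{sec:bisection} replaces all of this.

The bottleneck in \cite{CM} is imported from the algorithmic construction of \cite[Section 4]{CFM2}, and part (C) needs a separate enumeration of infection sequences. Here the bottleneck is Proposition \ref{prop:cluster}, and one inequality, \eqref{eq:rec}, gives the lower bounds on infection times in both (A) and (C).
\end{remark}

\begin{remark}
Several ideas used below come from earlier work. Bisection with a two-block inequality is due to Cancrini, Martinelli, Roberto and Toninelli \cite{CMRT}; see also \cite{H}. Spreading an intermediate vacancy over a small box appears in the capacity estimates behind \cite[Theorem 3]{CFM2}, which concern distances up to $q^{-1/d}$.

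Proposition \ref{prop:cluster} refines the bound of Chung, Diaconis and Graham \cite{CDG} on how far a given number of vacancies can travel, by recording where the vacancies are. The same bound is known for reversible pebbling \cite{LTV}, and induction with path reversal is also used by Mar\^ech\'e \cite{M2}. Counting nested families of vacancies is the mechanism of \cite[Section 4]{CFM2}.

Lemma \ref{lem:F} and the conditioning in Lemma \ref{lem:tail} are variants of arguments in \cite[Sections 3 and 4]{CFM3}, which were developed further in \cite{M1,CM,CaM}. Separating steps along an axis from steps towards it is an idea of \cite{CM}.
\end{remark}

\section{Two key tools}\label{sec:tools}

\subsection{A Dirichlet eigenvalue and infection times}

Let $w\in\Z^d_+$ and $\Lambda=[0,w]$, and let $\|\cdot\|$ be the norm of $L^2(\{0,1\}^\Lambda,\mu)$. For $Y\subset\Lambda$ let $\mu_Y$ be the operator that averages over the spins in $Y$, and let $\nabla_Y=I-\mu_Y$. We identify a site with the corresponding singleton. The East process in $\Lambda$ has generator $-\sum_xc_x\nabla_x$, which is self-adjoint because $c_x$ does not depend on $\omega_x$. Its Dirichlet form is
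\[
\cD(f)=\sum_{x\in\Lambda}\|c_x\nabla_xf\|^2 .
\]
The principal eigenvalue of the process killed when $w$ becomes vacant is
\[
\lambda(w)=\inf\big\{\cD(f)/\|f\|^2:\ f\not\equiv0,\ f=0\text{ on }\{\omega_w=0\}\big\}.
\]
The following bound is proved in Section \ref{sec:bisection}.

\begin{proposition}\label{prop:eig}
For every $w\in\Z^d_+$ with $\|w\|_\infty\ge2$,
\[
-\log_2\lambda(w)\le\Psi(b(w))+O\big(\theta\log\theta+\log\|w\|_\infty\big).
\]
\end{proposition}

The next lemma turns it into a bound on infection times out of equilibrium.

\begin{lemma}\label{lem:tail}
Let $x\prec z$ be sites with $\|z-x\|_\infty\ge2$, and let $c_x(\omega)=1$. For $\ell\ge1$ set
\[
N_\ell=(\|z-x\|_\infty+\ell+1)^d,\qquad t_\ell=6\theta N_\ell^2\max_{y\in V_\ell(x)}\lambda(z-y)^{-1}.
\]
Then $\bbP_\omega(\tau_z>t_\ell)\le3p^\ell$.
\end{lemma}

\begin{proof}
Write $t=t_\ell$ and $N=N_\ell$. The set $V_\ell(x)$ and the boxes $[y,z]$, $y\in V_\ell(x)$, have at most $N$ sites each. Let $T_y$ be the amount of time in $[0,t]$ during which $y$ is unconstrained. By Lemma \ref{lem:F}(b) and Markov's inequality, with probability at least $1-2p^\ell$ the set $V_\ell(x)$ contains an unconstrained site for at least half of the time in $[0,t]$. In that case $T_y\ge t/(2N)$ for some $y\in V_\ell(x)$.

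Fix $y$ and condition on the clocks and coins outside $y+\Z^d_+$. They determine the trajectories of all sites outside $y+\Z^d_+$, and in particular $T_y$. The process in $[y,z]$ is now a Markov chain whose boundary condition is constant on successive time intervals, of lengths $s_1,\dots,s_m$ say. The conditional probability of $\{\tau_z>t\}$ is
\[
\big(e^{s_1\cA_1}\cdots e^{s_m\cA_m}\mathbf 1_{\{\omega_z=1\}}\big)(\omega),
\]
where $\cA_i$ is the generator on the $i$th interval, killed on $\{\omega_z=0\}$.

Each $\cA_i$ is self-adjoint and nonpositive in $L^2(\mu)$. On an interval where $y$ is unconstrained, the Dirichlet form dominates the translate of $\cD$ from $[0,z-y]$, so $e^{s_i\cA_i}$ has norm at most $e^{-s_i\lambda(z-y)}$. Every configuration of $[y,z]$ has $\mu$-probability at least $q^N$. The conditional probability is therefore at most $q^{-N}e^{-\lambda(z-y)T_y}$. Summing over $y$,
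\[
\bbP_\omega(\tau_z>t)\le2p^\ell+N2^{\theta N}e^{-3\theta N}\le2p^\ell+2^{-\theta N}\le3p^\ell .\qedhere
\]
\end{proof}

\subsection{A bottleneck made of clusters}

Fix $1\le r\le d$. For $k\ge0$ and $x\in\Z^d_+$ let
\[
D_k(x)=\{y\in[0,x]:\ \|x-y\|_1<2^k,\ y_i=x_i\text{ for all }i>r\}.
\]
This set has at most $2^{rk}$ sites.

\begin{definition}
A \emph{path} is a finite sequence of configurations in which consecutive terms differ in at most one site. It is \emph{$r$-legal in $D$} if, whenever a site $z\in D$ changes state, one of $z-\be_1,\dots,z-\be_r$ is a vacant site of $\Z^d_+$.

A \emph{$k$-cluster} is a sequence of distinct sites $z^{(0)},\dots,z^{(k)}$ such that $\|z^{(j)}-z^{(0)}\|_\infty<2^j$ for every $j$.
\end{definition}

The vacant neighbour does not change during the step it permits. Hence the reversal of an $r$-legal path is $r$-legal.

\begin{proposition}\label{prop:cluster}
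Consider a path that is $r$-legal in $D_k(x)$. Suppose that $D_k(x)$ is full at one end of the path and that $x$ is vacant at the other. Then some configuration of the path has a vacant $k$-cluster in $D_k(x)$.
\end{proposition}

\begin{proof}
For $k=0$ the cluster is $x$ itself. Assume the statement for $k$ and all $x$. Split $D_{k+1}(x)$ into its near part $D=D_k(x)$ and its far part $F=D_{k+1}(x)\setminus D$. Any two sites of $D_{k+1}(x)$ are at $\ell_\infty$-distance less than $2^{k+1}$. It therefore suffices to find a time at which one part contains a vacant $k$-cluster and the other part contains a vacancy.

Reversing the path if necessary, assume that $x$ is vacant at its end. Let $s-1$ be the last time at which $D$ is full, so that $D$ contains a vacancy at all times from $s$ on. The site of $D$ that becomes vacant at time $s$ has a vacant neighbour $y\notin D$ below it, in one of the first $r$ directions. Then $\|x-y\|_1=2^k$, and so $D_k(y)\subset F$.

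By the induction hypothesis applied from time $s-1$ on, $D$ contains a vacant $k$-cluster at some time $t\ge s$. If $F$ contains a vacancy at time $t$, we are done. Otherwise $D_k(y)$ is full at time $t$, while $y$ is vacant at time $s$. The induction hypothesis then gives a time in $[s,t]$ at which $D_k(y)\subset F$ contains a vacant $k$-cluster. At that time $D$ contains a vacancy.
\end{proof}

\begin{corollary}\label{cor:cluster}
Let $\rho$ be the first time at which $D_k(x)$ contains a vacant $k$-cluster, and let
\[
\Gamma=(k+1)\,q^{k+1}\,2^{rk(k+5)/2}.
\]
If $D_k(x)$ is full in $\omega$, then $\bbE_\omega(e^{-\zeta\rho})\le\Gamma/\zeta$ for every $\zeta>0$.
\end{corollary}

\begin{proof}
There are at most $2^{rk}\prod_{j=1}^k2^{r(j+1)}=2^{rk(k+5)/2}$ $k$-clusters in $D_k(x)$. So $\bbP_\omega(\rho\le t)\le\Gamma t$ by Lemma \ref{lem:F}(a). Now integrate against $\zeta e^{-\zeta t}\,dt$.
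\end{proof}

\section{Proof of Theorems \ref{thm:1} and \ref{thm:2}}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:2}: (i)}

By symmetry we may assume that $\bx_1=\max_i\bx_i\ge d^{-1/2}$. Given $n\ge q^{-4}$, let $m=\lfloor nq^4\rfloor$ and $R=n/m\in[q^{-4},2q^{-4}]$. We reach $\lfloor n\bx\rfloor$ in $m$ steps, through the sites $z^{(j)}=\lfloor jR\bx\rfloor$, $1\le j\le m$.

Put $x^{(1)}=0$ and $x^{(j)}=z^{(j-1)}+\be_1$ for $j\ge2$. The site $x^{(1)}$ is always unconstrained, and $x^{(j)}$ is unconstrained whenever $z^{(j-1)}$ is vacant. By the strong Markov property and $m\le n$, it suffices to prove that
\begin{equation}\label{eq:step}
\bbE_\omega(\tau_z)\le2^{\Psi(b(\bx))+O(\theta\log\theta)}
\end{equation}
whenever $(x,z)=(x^{(j)},z^{(j)})$ and $c_x(\omega)=1$. Note that $x\prec z$ and $\|z-x-R\bx\|_\infty\le2$.

We apply Lemma \ref{lem:tail} with $\ell\ge\ell_0=\lceil q^{-2}\rceil$. For $y\in V_\ell(x)$ the vector $w=z-y$ satisfies
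\begin{equation}\label{eq:w}
\|w\|_\infty\ge2,\qquad\|w-R\bx\|_\infty\le\ell+2 .
\end{equation}
Since $R\le2\ell^2$, both $\|w\|_\infty$ and $N_\ell$ are at most $\ell^{O(1)}$. Proposition \ref{prop:eig} and $\Psi\le\theta^2/2$ give $t_\ell\le2^{O(\theta^2)}\ell^{O(1)}$. The sequence $t_\ell$ increases to infinity, so
\[
\bbE_\omega(\tau_z)\le t_{\ell_0}+\sum_{\ell\ge\ell_0}t_{\ell+1}\,\bbP_\omega(\tau_z>t_\ell)
\le t_{\ell_0}+2^{O(\theta^2)}\sum_{\ell\ge\ell_0}\ell^{O(1)}e^{-q\ell}\le t_{\ell_0}+1 .
\]
For the last step we used that the final sum is at most $e^{-1/(2q)}q^{-O(1)}$.

It remains to bound $t_{\ell_0}$. We claim that $\Psi(b(w))\le\Psi(b(\bx))+2\theta$ when $\ell=\ell_0$. If $b(\bx)\ge\theta$ this is clear, because $\Psi(b(\bx))$ is then the maximum of $\Psi$. Otherwise $R\bx_i\ge q^{-3}d^{-1/2}\ge2(\ell_0+2)$ for all $i$. By \eqref{eq:w}, every ratio $w_i/(R\bx_i)$ lies in $[1/2,3/2]$. Thus $b(w)\le b(\bx)+2$ and the claim follows.

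As $\log\ell_0=O(\theta)$, Proposition \ref{prop:eig} now gives $t_{\ell_0}\le2^{\Psi(b(\bx))+O(\theta\log\theta)}$. This proves \eqref{eq:step}.\qed

\subsection{Proof of Theorem \ref{thm:2}: (ii)}

By symmetry we may assume that $\bx_i\le q^{1/r}$ for all $i>r$. For $y\in\R^d_+$ write $y'=\sum_{i\le r}y_i$ and $y''=\sum_{i>r}y_i$. With $\Gamma$ as in Corollary \ref{cor:cluster}, set
\[
k=\lfloor\theta/r-\sqrt\theta\rfloor,\qquad L=2^k,\qquad A=2d/q,\qquad\zeta=A\Gamma .
\]
Then
\begin{equation}\label{eq:zeta}
\log_2\zeta=\frac{rk^2}2-k\theta+O(\theta)=-\frac{\theta^2}{2r}+O(\theta).
\end{equation}
We estimate $\varphi(y)=\bbE_{\omega^*}(e^{-\zeta\tau_y})$ for $y\in\Z^d_+$.

Suppose that $y'\ge L$, so that $D=D_k(y)$ does not contain the origin. The sites of $\Z^d_+\setminus D$ of the form $u-\be_i$ with $u\in D$ fall into two sets:
\begin{itemize}
\item the set $\partial'$ of those with $i\le r$, where $z'=y'-L$ and $z''=y''$ for all $z\in\partial'$;
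\item the set $\partial''$ of those with $i>r$, where $z'>y'-L$ and $z''=y''-1$ for all $z\in\partial''$.
\end{itemize}
Moreover $|\partial'|+|\partial''|\le d2^{rk}\le A/2$. We claim that
\begin{equation}\label{eq:rec}
\varphi(y)\le\sum_{z\in\partial''}\varphi(z)+\frac1A\sum_{z\in\partial'}\varphi(z).
\end{equation}

The event $\{\tau_{\partial''}\le\tau_y\}$ contributes at most the first sum to $\varphi(y)$. On the complementary event $\partial''$ stays full up to time $\tau_y$, so the successive configurations of $[0,y]$ up to that time form a path that is $r$-legal in $D$. The first vacancy in $D$ then requires an earlier vacancy in $\partial'$. Hence $\tau_{\partial'}<\tau_y$, and $D$ is full at time $\tau_{\partial'}$. By Proposition \ref{prop:cluster}, a vacant $k$-cluster appears in $D$ during $[\tau_{\partial'},\tau_y]$. By the strong Markov property at $\tau_{\partial'}$ and Corollary \ref{cor:cluster}, this event contributes at most $(\Gamma/\zeta)\,\bbE_{\omega^*}(e^{-\zeta\tau_{\partial'}})$. This is bounded by the second term of \eqref{eq:rec}, which proves the claim.

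Next we show by induction on $\|y\|_1$ that
\[
\varphi(y)\le\psi(y):=2^{1-y'/L}A^{y''}\qquad\text{for all }y\in\Z^d_+ .
\]
If $y'<L$, then $\psi(y)\ge1$. If $y'\ge L$, then $\psi(z)\le2\psi(y)/A$ on $\partial''$ and $\psi(z)=2\psi(y)$ on $\partial'$. So each of the at most $A/2$ sites in \eqref{eq:rec} contributes at most $2\psi(y)/A$, and the induction is complete.

Jensen's inequality gives $\zeta\,\bbE_{\omega^*}(\tau_y)\ge-\ln\psi(y)$. Taking $y=\lfloor n\bx\rfloor$ and $n\to\infty$, we get
\[
\frac1{\vmax(\bx)}\ge\frac{\ln2}\zeta\Big(\frac{\bx'}L-\bx''\log_2A\Big).
\]
Here $\bx''\le dq^{1/r}$, $\bx'\ge1/2$ and $1/L\ge q^{1/r}2^{\sqrt\theta}$, while $\log_2A=O(\theta)$. The bracket is therefore at least $q$ when $q$ is small, and \eqref{eq:zeta} concludes the proof.\qed

\subsection{Proof of Theorem \ref{thm:1}}

Since $\hat v\le v\le\vmax$, both parts of Theorem \ref{thm:2} apply to $v$.

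In case (A) we have $b(\bx)/\theta\to0$, so $2\Psi(b(\bx))/\theta^2\to1/d$. The matching lower bound is (ii) with $r=d$, whose hypothesis always holds.

In case (B) we have $b(\bx)\le\beta\theta+\log_2\kappa$, and the statement follows from (i) and \eqref{eq:Psi}.

In case (C) the smaller coordinate of $\bx$ is at most $q$, so (ii) applies with $r=1$. The matching upper bound follows from (i) and $\Psi\le\theta^2/2$.\qed

\section{Proof of Proposition \ref{prop:eig}}\label{sec:bisection}

We will estimate the cost of refreshing a set $Y$ with the help of a vacancy in a distant set $X$. To do so we pass through a set $Z$ halfway between them. This halves the distance, at a price inversely proportional to the probability that $Z$ contains a vacancy.

\subsection{Three inequalities}

Let $\Lambda=[0,w]$, and for $X\subset\Lambda$ let $\chi_X$ be the indicator that $X$ contains a vacancy. The operators $\nabla_Y$ are commuting orthogonal projections. Multiplication by $\chi_X$ is also an orthogonal projection, and it commutes with $\nabla_Y$ if $X\cap Y=\emptyset$. For disjoint nonempty $X,Y\subset\Lambda$, let $K(X,Y)\in[0,\infty]$ be the best constant in
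\[
\|\chi_X\nabla_Yf\|^2\le K(X,Y)\,\cD(f)\qquad\text{for all }f .
\]

\begin{lemma}\label{lem:K}
\begin{enumerate}[(a)]
\item $K(x,x+\be_i)\le1$.
\item If $X\subset\bigcup_aX_a$ and $Y\subset\bigcup_{a'}Y_{a'}$, and the two unions are disjoint, then
\[
K(X,Y)\le\sum_{a,a'}K(X_a,Y_{a'}).
\]
\item If $X,Z,Y$ are pairwise disjoint, then
\[
K(X,Y)\le\frac3{\mu(\chi_Z)}\big(K(X,Z)+K(Z,Y)\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $\chi_x\le c_{x+\be_i}$.

For (b), the projections $\mu_{Y_{a'}}$ commute, so as quadratic forms
\[
\nabla_Y\le I-\prod_{a'}\mu_{Y_{a'}}\le\sum_{a'}\nabla_{Y_{a'}} .
\]
Apply this to $\chi_Xf$ and then use $\chi_X\le\sum_a\chi_{X_a}$.

For (c), let $h$ be any function. Since $\mu_Zh=h-\nabla_Zh$ is independent of the spins in $Z$,
\[
\mu(\chi_Z)\|\mu_Zh\|^2=\|\chi_Z\mu_Zh\|^2\le2\|\chi_Zh\|^2+2\|\nabla_Zh\|^2 .
\]
Together with $\|h\|^2=\|\mu_Zh\|^2+\|\nabla_Zh\|^2$, this gives
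\begin{equation}\label{eq:two}
\mu(\chi_Z)\|h\|^2\le3\big(\|\chi_Zh\|^2+\|\nabla_Zh\|^2\big).
\end{equation}
Take $h=\chi_X\nabla_Yf$. Then $\|\chi_Zh\|\le\|\chi_Z\nabla_Yf\|$ and $\|\nabla_Zh\|=\|\nabla_Y\chi_X\nabla_Zf\|\le\|\chi_X\nabla_Zf\|$.
\end{proof}

We record two consequences. First, (a) and (c), applied inductively along a monotone lattice path, give
\begin{equation}\label{eq:crude}
K(x,y)\le(6/q)^{\|y-x\|_1}\qquad\text{for distinct }x\prec y\text{ in }\Lambda .
\end{equation}
Second, let $f$ vanish on $\{\omega_w=0\}$. Inequality \eqref{eq:two} with $Z=\{w\}$ and $h=f$ gives $q\|f\|^2\le3\|\nabla_wf\|^2$. With $Z=\{0\}$ and $h=\nabla_wf$ it gives $q\|\nabla_wf\|^2\le3(K(0,w)+1)\cD(f)$, because the origin is unconstrained. Hence
\begin{equation}\label{eq:lamK}
\lambda(w)^{-1}\le9q^{-2}\big(K(0,w)+1\big).
\end{equation}

\subsection{The bisection}

Assume without loss of generality that $w_1=\|w\|_\infty$. Let $J\ge0$ be the integer with $2\le2^{-J}w_1<4$, and let $M=4(J+1)$. For $0\le j\le J$ set
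\[
w^{(j)}=2^{-j}w,\qquad B_j=\big[0,\lfloor w^{(j)}/M\rfloor\big].
\]
The factor $1/M$ keeps the errors accumulated over $J$ halvings small compared with the distance.

\begin{definition}
A \emph{$j$-pair} is a pair $(X,X+u)$ of translates of $B_j$, both contained in $\Lambda$, such that
\begin{equation}\label{eq:pair}
|u_i-w_i^{(j)}|<\frac{j+1}M\,w_i^{(j)}+1\qquad\text{for all }i .
\end{equation}
\end{definition}

Since $(j+1)/M\le1/4$, the integer vector $u$ of a $j$-pair has nonnegative coordinates. Also $u_1>\frac34w_1^{(j)}-1\ge w_1^{(j)}/M$, because $w_1^{(j)}\ge2$. So the two boxes of a $j$-pair are disjoint. Let $K_j$ be the maximum of $K(X,Y)$ over all $j$-pairs $(X,Y)$.

At the first scale, $(B_0,w-B_0)$ is a $0$-pair whose boxes contain $0$ and $w$. So $K(0,w)\le K_0$ by Lemma \ref{lem:K}(b). At the last scale, $B_J$ is a single site and \eqref{eq:pair} gives $0\le u_i\le5$. So $K_J\le(6/q)^{5d}$ by \eqref{eq:crude}.

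\begin{lemma}\label{lem:halve}
For $0\le j<J$,
\[
K_j\le\frac{12\cdot4^d}{\min(1,q|B_{j+1}|)}\,K_{j+1}.
\]
\end{lemma}

\begin{proof}
Let $(X,Y)$ be a $j$-pair with $Y=X+u$. An integer interval $[0,h]$ is the union of $[0,\lfloor h/2\rfloor]$ and $[\lceil h/2\rceil,h]$. Hence each of $X$ and $Y$ is a union of at most $2^d$ translates of $B_{j+1}$.

Let $X'\subset X$ and $Y'=X'+\tilde u\subset Y$ be two of these translates. Then $|\tilde u_i-u_i|\le w_i^{(j)}/M$. The box $Z=X'+\lfloor\tilde u/2\rfloor$ lies between $X'$ and $Y'$ in each coordinate, so it is contained in $\Lambda$. The displacements from $X'$ to $Z$ and from $Z$ to $Y'$ have $i$th coordinate within $1/2$ of $\tilde u_i/2$. By \eqref{eq:pair}, this coordinate differs from $w_i^{(j+1)}$ by less than
\[
\frac12\Big(\frac{j+2}M\,w_i^{(j)}+1\Big)+\frac12=\frac{j+2}M\,w_i^{(j+1)}+1 .
\]
Thus $(X',Z)$ and $(Z,Y')$ are $(j+1)$-pairs. In particular $X',Z,Y'$ are pairwise disjoint, and Lemma \ref{lem:K}(c) gives $K(X',Y')\le6K_{j+1}/\mu(\chi_Z)$. Finally,
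\[
\mu(\chi_Z)\ge1-e^{-q|Z|}\ge\tfrac12\min(1,q|Z|),
\]
and we sum over the at most $4^d$ choices of $(X',Y')$ using Lemma \ref{lem:K}(b).
\end{proof}

Iterating Lemma \ref{lem:halve} and using \eqref{eq:lamK}, we obtain
\begin{equation}\label{eq:sum}
-\log_2\lambda(w)\le O(\theta+J)+\sum_{j=1}^J\big(\theta-\log_2|B_j|\big)^+ .
\end{equation}
Write $b=b(w)$ and $s_j=\log_2(w_1^{(j)}/M)$. We have $|B_j|\ge\prod_i\max(1,w_i^{(j)}/M)$ and $w_i\ge2^{-b}w_1$. So the $j$th term of the sum is at most $g(s_j)$, where
\[
g(s)=\big(\theta-s^+-(d-1)(s-b)^+\big)^+ .
\]
The function $g$ is nonincreasing and bounded by $\theta$. The numbers $s_j$ are spaced one apart, and all are at least $1-\log_2M$. Therefore
\[
\sum_{j=1}^Jg(s_j)\le\theta\log_2M+\int_0^\infty g(s)\,ds=\theta\log_2M+\Psi(b).
\]
Indeed, the integral equals $\theta^2/2$ if $b\ge\theta$, and it equals $\frac12\big(\theta^2-(\theta-b)^2\big)+\frac1{2d}(\theta-b)^2$ if $b<\theta$.

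To finish, note that $\theta\log_2M\le\theta\log_2\theta+M$ and $J\le M\le4\log_2\|w\|_\infty$. Substituting into \eqref{eq:sum} proves Proposition \ref{prop:eig}.\qed

\end{document}
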